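\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\demo}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}_{\lambda}}
\newcommand{\F}{\mathcal{F}_{X_\lambda}}

\begin{document}

\title[Ferrers ideals and star-shaped complexes]
{Ferrers ideals and star-shaped cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification}.
Primary: 13D02; Secondary: 05E40, 13D40, 52B05.}

\begin{abstract}
Corso and Nagel proved that the minimal free resolution of a Ferrers
ideal is $2$-linear and is supported on a subcomplex of a product of
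two simplices. We give a proof that takes a few lines and involves no
induction: in every multidegree the relevant part of the cell complex
is empty or star-shaped, and its center is read off from the first
$x$-variable and the first $y$-variable that occur. The same two
variables yield the primary decomposition and the Hilbert series,
and the formula for the Betti numbers is a direct count of faces. A
single syzygy shows that no other bipartite graph without isolated
vertices has a $2$-linear resolution.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be a partition,
where $m=\lambda_1\geq\cdots\geq\lambda_n\geq 1$. Its {\it Ferrers
tableau} is the set of boxes
$\T=\{(i,j) \mid 1\leq i\leq n,\ 1\leq j\leq\lambda_i\}$. Joining
$x_i$ to $y_j$ for each box $(i,j)$ produces the {\it Ferrers graph}
of $\lambda$. The edge ideal of this graph is the {\it Ferrers ideal}
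\[
I_\lambda=(x_iy_j \mid (i,j)\in\T)\ \subset\
R=K[x_1,\ldots,x_n,y_1,\ldots,y_m],
\]
where $K$ is any field. All we need to know about the tableau is that
\begin{equation}\label{lower}
(i,j)\in\T,\quad 1\leq a\leq i,\quad 1\leq b\leq j
\quad\Longrightarrow\quad (a,b)\in\T .
\end{equation}

Corso and Nagel \cite{CN} determined the minimal free resolution of
$I_\lambda$. It is supported on a polyhedral cell complex $X_\lambda$,
it is $2$-linear, and its Betti numbers are
\[
\beta_i(R/I_\lambda)=\sum_{j=1}^n\binom{\lambda_j+j-1}{i}-\binom{n}{i+1}
\qquad (i\geq 1).
\]
They also found the primary decomposition and the Hilbert series, and
showed that $2$-linearity singles out the Ferrers graphs among
bipartite graphs. These are Theorems 2.1, 3.2 and 4.2 of \cite{CN},
and we reprove all three in full. The last section of \cite{CN}, on
toric rings, treats a separate question and is not discussed here.

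The heart of the matter is the exactness of the cellular complex. In
\cite{CN} it is obtained by adding one box at a time: one computes a
colon ideal, recognizes a Koszul complex, checks the signs in a
comparison map, and takes a mapping cone. Later proofs, which cover
larger classes of ideals, use the criterion of Bayer and Sturmfels
\cite{BS} and then shrink a cell complex inductively. Nagel and Reiner
\cite{NR} delete one vertex at a time, by means of a lemma on vertices
that lie in a unique facet; see also Braun, Browder, and Klee
\cite{BBK}. Dochtermann and Engstr\"om \cite{DE2} prove a folding
theorem through a pair of poset maps and apply it in a double
induction. For cointerval graphs, which include Ferrers graphs,
Sk\"oldberg \cite{Sk} derives a contracting homotopy from algebraic
Morse theory. The Betti numbers alone, without the maps, are computed
in \cite{DE1} from Hochster's formula and folds of independence
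complexes.

Our point is that, for Ferrers ideals, none of these reductions is
needed. Whether a face belongs to $X_\lambda$ depends only on its {\it
last} row and its {\it last} column. Therefore the {\it first} row and
the {\it first} column available in a given multidegree can be added
to every face, and the whole complex in that multidegree contracts
along straight lines to one vertex. The only outside fact we use is
that cellular chains compute homology.

The ingredients have precedents. Adding an earlier row to a face is the
first half of the fold in \cite{DE2}. Coning off from a least vertex is
the idea behind Lyubeznik's resolution (see \cite{Novik}), and
star-convexity is used to prove the exactness of other cellular
resolutions in \cite{DS}. What we contribute is the observation that a
single such contraction replaces the inductions above.

In Section 2 we read off the primary decomposition and the Hilbert
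series. Section 3, which uses only notation from Section 2, contains
the main result, Theorem~\ref{main}, and the Betti numbers. In Section
4 we prove the converse without appealing to Fr\"oberg's theorem
\cite{Fr}.

\section{Primary decompositions and Hilbert series of Ferrers ideals}

For a monomial $w\in R$ we set
\[
a(w)=\min\{i \mid x_i \text{ divides } w\},\qquad
b(w)=\min\{j \mid y_j \text{ divides } w\},
\]
where $a(w)=n+1$ if no $x_i$ divides $w$, and $b(w)=m+1$ if no $y_j$
does. We also put $\lambda_{n+1}=0$. By \eqref{lower}, if any generator
of $I_\lambda$ divides $w$, then $(a(w),b(w))$ is a box of $\T$. The
converse is clear, so
\begin{equation}\label{member}
w\in I_\lambda \quad\Longleftrightarrow\quad b(w)\leq\lambda_{a(w)}.
\end{equation}

\begin{Theorem}\label{primary}
Let $P_i=(x_1,\ldots,x_{i-1},y_1,\ldots,y_{\lambda_i})$ for
$1\leq i\leq n+1$. Then $I_\lambda=P_1\cap\cdots\cap P_{n+1}$, and the
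Hilbert series of $R/I_\lambda$ is
\[
\frac{1}{(1-t)^m}+\frac{t}{(1-t)^{m+n+1}}\sum_{j=1}^n(1-t)^{\lambda_j+j}.
\]
\end{Theorem}

\demo Every generator $x_py_q$ lies in every $P_i$, because either
$p<i$ or $q\leq\lambda_p\leq\lambda_i$. On the other hand, a monomial
$w\notin I_\lambda$ is not in $P_{a(w)}$, by \eqref{member}. This gives
the decomposition.

Now sort the monomials $w\notin I_\lambda$ according to $j=a(w)$. For
$j=n+1$ we get all monomials in $y_1,\ldots,y_m$. For $j\leq n$, by
\eqref{member}, we get $x_j$ times all monomials in the
$m+n+1-\lambda_j-j$ variables
$x_j,\ldots,x_n,y_{\lambda_j+1},\ldots,y_m$. Adding the generating
functions gives the series. \QED

\begin{Remark}
If $\lambda_i=\lambda_{i-1}$, then $P_i\supset P_{i-1}$, so $P_i$ may be
dropped. Suppose that $\lambda_i=1$ for $s<i\leq n$. Dropping
$P_{s+2},\ldots,P_n$ gives the form stated in \cite[Theorem 2.1]{CN},
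\[
I_\lambda=P_1\cap\cdots\cap P_s\cap(x_1,\ldots,x_s,y_1)\cap(x_1,\ldots,x_n);
\]
here $(x_1,\ldots,x_s,y_1)$ equals $P_{s+1}$ if $s<n$ and contains
$P_{n+1}$ if $s=n$. Dropping every $P_i$ with $\lambda_i=\lambda_{i-1}$
leaves pairwise incomparable primes, hence the irredundant
decomposition.
\end{Remark}

\section{Minimal free resolutions and Betti numbers of Ferrers ideals}

We begin with the construction of \cite{CN}. Let
$\Delta_{n-1}\times\Delta_{m-1}$ be the product of two simplices with
vertex sets $\{1,\ldots,n\}$ and $\{1,\ldots,m\}$. Its non-empty faces
are indexed by pairs of non-empty sets $A\subseteq\{1,\ldots,n\}$ and
$B\subseteq\{1,\ldots,m\}$. The face $[A,B]$ is the convex hull of the
vertices $(i,j)\in A\times B$ and has dimension $|A|+|B|-2$. We label
the vertex $(i,j)$ by $x_iy_j$, and each face by the least common
multiple of the labels of its vertices. Thus
\[
m_{[A,B]}=\prod_{i\in A}x_i\prod_{j\in B}y_j
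\qquad\text{and}\qquad m_\emptyset=1 .
\]

\begin{Definition}
The cell complex $X_\lambda$ consists of the empty face and the faces
$[A,B]$ with $A\times B\subseteq\T$.
\end{Definition}

\noindent By \eqref{lower}, membership is decided by one box:
\begin{equation}\label{face}
[A,B]\in X_\lambda \quad\Longleftrightarrow\quad (\max A,\max B)\in\T .
\end{equation}

Fix any incidence function $\varepsilon$ on $X_\lambda$, that is, the
signs $\varepsilon(P,Q)=\pm1$ of the augmented cellular boundary map
for some orientation of the faces. The {\it cellular complex} of
\cite{BS} is
\[
\F\colon\quad \cdots\longrightarrow F_1\longrightarrow F_0
\longrightarrow F_{-1}=R,\qquad
\partial e_P=\sum_{Q\text{ facet of }P}\varepsilon(P,Q)\,\frac{m_P}{m_Q}\,e_Q,
\]
where $F_k$ is the free $R$-module with a basis element $e_P$ of
multidegree $m_P$ for each $k$-dimensional face $P$. The image of $F_0$
in $R$ is $I_\lambda$.

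We use the standard fact that the augmented cellular chain complex of a
polyhedral cell complex computes the reduced homology of the underlying
space \cite[Section 6.2]{BH}. In particular, it is exact if that space
is contractible.

\begin{Theorem}\label{main}
The minimal $\ZZ^{n+m}$-graded free resolution of $I_\lambda$ is given
by $\F$, and it is $2$-linear.
\end{Theorem}

\demo We check exactness at $F_k$, $k\geq0$, in the multidegree of each
monomial $w$. Let $X_w$ be the subcomplex of $X_\lambda$ formed by the
faces whose labels divide $w$. In multidegree $w$, the complex $\F$ has
the $K$-basis $(w/m_P)e_P$, $P\in X_w$, and in this basis $\partial$ has
entries $\varepsilon(P,Q)$. So it is the augmented chain complex of
$X_w$ over $K$. (This is the argument of \cite[Proposition 1.2]{BS}.) If
$X_w$ has no vertex, there is nothing to prove.

Otherwise, let $a=a(w)$ and $b=b(w)$, and let $[A,B]$ be any non-empty
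face of $X_w$. Since $a\leq\min A$ and $b\leq\min B$, adjoining $a$ to
$A$ and $b$ to $B$ changes neither maximum. By \eqref{face}, the face
\[
[A\cup\{a\},\,B\cup\{b\}]
\]
lies in $X_\lambda$. Its label is a product of distinct variables
dividing $w$, so it lies in $X_w$. This face is convex, and it contains
both $[A,B]$ and the vertex $(a,b)$. Hence $X_w$ contains the segment
from each of its points to $(a,b)$. Therefore $X_w$ is contractible,
and its augmented chain complex is exact.

Finally, the label of a $k$-dimensional face has degree $k+2$ for every
$k\geq0$. Thus the resolution is $2$-linear and minimal. \QED

\begin{Corollary}\label{betti}
For every $i\geq1$,
\[
\beta_i(R/I_\lambda)=\sum_{j=1}^n\binom{\lambda_j+j-1}{i}-\binom{n}{i+1}.
\]
This number is non-zero exactly when $i\leq\max_{1\leq j\leq n}\{\lambda_j+j-1\}$.
\end{Corollary}

\demo We count the faces $[A,B]$ of $X_\lambda$ with $|A|+|B|=i+1$. If
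$\max A=j$, then by \eqref{face} the other $i$ indices are chosen among
$j-1$ rows and $\lambda_j$ columns, subject only to the condition that
they are not all rows. There are
$\binom{\lambda_j+j-1}{i}-\binom{j-1}{i}$ such choices, and there is at
least one exactly when $i\leq\lambda_j+j-1$. Now sum over $j$, using
$\sum_{j=1}^n\binom{j-1}{i}=\binom{n}{i+1}$. \QED

The interpretation of the Betti numbers as numbers of rectangles in
$\T$ appears in \cite{DE1}, where the closed formula is then checked by
induction. In the count above, the negative term simply removes the
choices with $B=\emptyset$.

\begin{Example}
Let $\lambda=(3,3,2)$ and $w=x_2x_3y_1y_2y_3$. Below, the vertices of
$X_w$ are marked $\bullet$, except for $(a(w),b(w))=(2,1)$, which is
marked $\star$. The other boxes of $\T$ are marked $\circ$.
\[
\begin{array}{c|ccc}
 & y_1 & y_2 & y_3\\ \hline
x_1 & \circ & \circ & \circ\\
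x_2 & \star & \bullet & \bullet\\
x_3 & \bullet & \bullet &
\end{array}
\]
The complex $X_w$ is the union of the triangle $[\{2\},\{1,2,3\}]$ and
the square $[\{2,3\},\{1,2\}]$. It is not convex, but both pieces
contain $\star$. Corollary~\ref{betti} gives the Betti numbers
$8,14,9,2$.
\end{Example}

\begin{Remark}
The proof of Theorem~\ref{main} does not depend on there being two sets
of variables. Let $\mathbf T$ be a finite set of $d$-tuples of positive
integers that is closed under lowering coordinates. A face
$[A_1,\ldots,A_d]$ of a product of $d$ simplices has all its vertices in
$\mathbf T$ if and only if $(\max A_1,\ldots,\max A_d)\in\mathbf T$. So
one may again adjoin to each $A_r$ the first index of the $r$-th set of
variables that occurs in $w$. This recovers the resolution of Ferrers
hypergraph ideals due to Nagel and Reiner \cite{NR}.
\end{Remark}

\section{Characterization of Ferrers graphs}

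The converse is deduced in \cite{CN} from Fr\"oberg's theorem. Only the
familiar obstruction coming from two disjoint edges is needed. It is
the first case of \cite[Theorem 2.1]{EGHP}, and we include its proof.

\begin{Theorem}\label{converse}
Let $G$ be a non-empty bipartite graph with no isolated vertex. The
edge ideal of $G$ has a $2$-linear free resolution if and only if the
vertices can be numbered so that $G$ is a Ferrers graph.
\end{Theorem}

\demo One direction is Theorem~\ref{main}. For the other, assume that
the resolution is $2$-linear. Call the two classes of vertices
$x_1,\ldots,x_n$ and $y_1,\ldots,y_m$, and let $N_i$ be the set of
neighbors of $x_i$.

Suppose that there are $y_r\in N_p\setminus N_q$ and
$y_s\in N_q\setminus N_p$. Then $x_py_r$ and $x_qy_s$ are the only
generators dividing $w=x_px_qy_ry_s$, and they have a non-zero syzygy of
multidegree $w$. No proper divisor of $w$ is divisible by two
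generators, so there is no non-zero syzygy in such a multidegree. Hence
we have found a minimal first syzygy of degree $4$, contradicting
linearity.

The sets $N_i$ thus form a chain, say $N_1\supseteq\cdots\supseteq N_n$.
Number the $y$'s by listing first the elements of $N_n$, then those of
$N_{n-1}\setminus N_n$, and so on. Then
$N_i=\{y_1,\ldots,y_{\lambda_i}\}$ with
$\lambda_1\geq\cdots\geq\lambda_n$. Since no vertex is isolated,
$\lambda_1=m$ and $\lambda_n\geq1$. \QED

\end{document}
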